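\documentclass[reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[parfill]{parskip}
\usepackage{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\area}{\mathsf{area}}
\newcommand{\dinv}{\mathsf{dinv}}
\newcommand{\tdinv}{\mathsf{tdinv}}
\newcommand{\cdinv}{\mathsf{cdinv}}
\newcommand{\bonus}{\mathsf{bonus}}
\newcommand{\LRD}{\mathsf{LRD}}
\newcommand{\LRP}{\mathsf{LRP}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title[Rectangular paths with coprime sides]{A short proof of the rectangular paths theorem for coprime sides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For coprime $m$ and $n$, Iraci, Pagaria, Paolini, and Vanden Wyngaerd deduced from the rectangular shuffle theorem a formula for $[m]_q\,p_{m,n}$ as a sum over labelled lattice paths in an $m \times n$ rectangle. We give a short proof of their result that works directly with the definition of the dinv. We close the path into a cycle and move its starting point one step at a time. The effect on the dinv is then obtained by counting the vertices of the cycle in two ways.
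\end{abstract}

\maketitle

\section{Introduction}

The \emph{shuffle theorem}, predicted by Haglund, Haiman, Loehr, Remmel, and Ulyanov \cite{HHLRU} and proved by Carlsson and Mellit \cite{CM}, expands $\nabla e_n$ as a sum over labelled Dyck paths, weighted by two statistics called area and dinv. Two of its extensions concern us here. In the first, the path may cross the diagonal: this is the \emph{square paths theorem}, conjectured by Loehr and Warrington \cite{LW} and established by Sergel \cite{Sergel}. In the second, the square becomes an $m \times n$ rectangle: this is the \emph{rectangular shuffle theorem}, conjectured in \cite{GN,BGSX} and established by Mellit \cite{Mellit}.

Iraci, Pagaria, Paolini, and Vanden Wyngaerd \cite{IPPV} proposed a formula combining the two extensions, and their main theorem confirms it when $m$ and $n$ are coprime. They group the paths into rotation classes, each containing one Dyck path. To compare the members of a class, they first extend Mellit's sweep process, which is built on the Carlsson--Mellit operators, to paths crossing the diagonal. They then follow the powers of $q$ produced by that process through four counting claims about rays and nested vertical segments. Recently, Qiu and Zhang \cite{QZ} settled the conjecture for all rectangles, with a corrected sign. They translate paths into row strict tableaux, encode the tableaux as closed walks on a set of states, compare walks with different starting states, and apply the compositional form of Mellit's theorem.

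In this paper we give an elementary proof of the coprime theorem, which involves no operators, tableaux, or other encoding of the paths. The only delicate part of the dinv is a sum over the pairs formed by an East step and a later North step. Moving the first step of the path to the end changes this sum by the increment of an explicit function of the starting point, and the theorem follows. The only result we quote is the rectangular shuffle theorem, which \cite{IPPV} also starts from. Our argument does not cover rectangles whose sides have a common factor.

Some of the ideas are borrowed. Counting paths in a coprime rectangle by rotation goes back at least to Bizley \cite{Bizley}. The rotation classes that we use, and the order in which the powers of $q$ appear in each class, are those of \cite[Section~6]{IPPV}. The idea of shifting one step at a time is found in work of Armstrong, Loehr, and Warrington \cite[Section~4]{ALW}, who apply it to the path dinv of unlabelled paths. Our Lemma~\ref{lem:main} is a counterpart of their analysis for the dinv correction, and the two statistics are related by \cite[Theorem~3.18]{IPPV}. We use none of these results. Our contribution is the direct proof of Lemma~\ref{lem:main}, which takes the place of both the sweep process and the four claims.

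\section{Symmetric functions}

We work with symmetric functions over $\mathbb{Q}(q,t)$, and we write $[m]_q = 1 + q + \dots + q^{m-1}$. For a coprime pair $(a,b)$, the elliptic Hall algebra operators of \cite{BGSX} give a linear map $F_{a,b}$ on symmetric functions. As in \cite[Section~2]{IPPV}, one sets $e_{ad,bd} \coloneqq F_{a,b}(e_d)$ and $p_{ad,bd} \coloneqq F_{a,b}(p_d)$.

From now on, $m$ and $n$ are \emph{coprime} positive integers. Since $p_1 = e_1$, we have
\begin{equation}\label{eq:pe}
    p_{m,n} = e_{m,n}.
\end{equation}
The construction of $F_{a,b}$ plays no further role. We normalise it so that Theorem~\ref{thm:shuffle} below carries no sign, which is how that theorem is stated in \cite{IPPV}. As observed in \cite{QZ}, the operator definitions in \cite{IPPV}, read literally, differ from this by a factor $(-1)^{n-1}$. That factor is common to both sides of \eqref{eq:pe} and does not affect the argument.

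\section{Combinatorial definitions}

We recall the objects and statistics of \cite[Section~3]{IPPV}.

\subsection{Rectangular paths}

\begin{definition}
A \emph{rectangular path} goes from $(0,0)$ to $(m,n)$ by unit North and East steps, the last of which is an East step. It is a \emph{Dyck path} if it never goes below the line $my = nx$.
\end{definition}

\begin{definition}
If the $i$-th North step of $\pi$ starts at $(x,y)$, let $a_i \coloneqq \frac{m}{n}y - x$. We set
\[
    \area(\pi) \coloneqq \sum_{i=1}^n \big\lfloor a_i - \min_j a_j \big\rfloor,
    \qquad
    \bonus(\pi) \coloneqq \#\{ i \mid a_i < 0 \}.
\]
\end{definition}

Let $\mu(\pi)$ be the set of cells of the rectangle lying above $\pi$. The \emph{arm} $a$ and the \emph{leg} $\ell$ of such a cell count the cells of $\mu(\pi)$ strictly to its right in its row, and strictly below it in its column.

\begin{definition}\label{def:cdinv}
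The \emph{dinv correction} of $\pi$ is
\[
    \cdinv(\pi) \coloneqq
    \#\left\{ c \in \mu(\pi) \mid \tfrac{a+1}{\ell+1} \leq \tfrac{m}{n} < \tfrac{a}{\ell} \right\}
    - \#\left\{ c \in \mu(\pi) \mid \tfrac{a}{\ell} \leq \tfrac{m}{n} < \tfrac{a+1}{\ell+1} \right\}.
\]
The inequalities are read with denominators cleared, so $\frac{m}{n} < \frac{a}{\ell}$ means $m\ell < na$ even when $\ell = 0$.
\end{definition}

\subsection{Labelled paths}

\begin{definition}
A \emph{labelled rectangular path} carries a positive integer $w_i$ on its $i$-th North step, and these labels increase strictly up each vertical run. Its monomial is $x^\pi \coloneqq \prod_i x_{w_i}$. We write $\LRP(m,n)$ for the set of labelled rectangular paths, and $\LRD(m,n)$ for the subset of Dyck paths.
\end{definition}

\begin{definition}
The $i$-th North step \emph{attacks} the $j$-th if $(a_i, i) < (a_j, j) < (a_i + \frac{m}{n}, i)$ in lexicographic order. Let $\tdinv(\pi)$ be the number of such pairs $(i,j)$ with $w_i < w_j$. Then
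\[
    \dinv(\pi) \coloneqq \tdinv(\pi) + \cdinv(\pi) + \bonus(\pi).
\]
\end{definition}

\section{Statements}

We state the rectangular shuffle theorem with the expression for the dinv of a Dyck path due to Hicks and Leven \cite{HL}.

\begin{theorem}[\cite{Mellit}]\label{thm:shuffle}
For coprime $m$ and $n$,
\[
    e_{m,n} = \sum_{\pi \in \LRD(m,n)} q^{\dinv(\pi)} t^{\area(\pi)} x^\pi.
\]
\end{theorem}

The result that we prove is the following.

\begin{theorem}[{\cite[Theorem~6.1]{IPPV}}]\label{thm:main}
For coprime $m$ and $n$,
\[
    [m]_q \, p_{m,n} = \sum_{\pi \in \LRP(m,n)} q^{\dinv(\pi)} t^{\area(\pi)} x^\pi.
\]
\end{theorem}

We will show from the definitions alone that the sum over $\LRP(m,n)$ is $[m]_q$ times the sum over $\LRD(m,n)$. The two theorems are therefore equivalent, and Theorem~\ref{thm:shuffle} serves only to identify the latter sum.

\section{Ranks}

The \emph{rank} of a lattice point $(x,y)$ is $my - nx$. By coprimality, the only two points of a rectangular path $\pi$ with the same rank are $(0,0)$ and $(m,n)$. We glue them together, obtaining a directed cycle with $m+n$ vertices, and we name each vertex by its rank.

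The letters $N$ and $E$ will range over the North and East steps of $\pi$. A North step goes from a vertex $N^-$ up to $N^+ = N^- + m$, and an East step goes from a vertex $E^+$ down to $E^- = E^+ - n$. If $N$ is the $i$-th North step, then $N^- = na_i$. Writing $\chi(P)$ for $1$ if $P$ is true and $0$ otherwise, we define
\begin{equation}\label{eq:kappa}
    \kappa(E,N) \coloneqq \chi(N^- < E^-) - \chi(N^+ \leq E^+) = \chi(E^+ < N^+) - \chi(E^- \leq N^-).
\end{equation}

\begin{lemma}\label{lem:ranks}
Let $\pi$ be a rectangular path.
\begin{enumerate}
    \item The $i$-th North step attacks the $j$-th if and only if $0 < a_j - a_i < \frac{m}{n}$.
    \item We have $\cdinv(\pi) = \sum \kappa(E,N)$, summed over the pairs in which $E$ comes before $N$ in $\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The $a_i$ are distinct. If $a_j = a_i + \frac{m}{n}$, then the $j$-th North step starts where the $i$-th ends, so $j = i+1$ and there is no attack.

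(2) The cells of $\mu(\pi)$ correspond to the pairs with $E$ before $N$: take the East step in the column of the cell and the North step in its row. The vector from the end of $E$ to the start of $N$ is $(a,\ell)$, so
\[
    N^- - E^- = m\ell - na, \qquad N^+ - E^+ = m(\ell+1) - n(a+1).
\]
By Definition~\ref{def:cdinv}, the cell contributes $\chi(N^- < E^-) - \chi(N^+ < E^+)$. Since $\pi$ ends with an East step, we have $0 < a+1 < m$. Hence $m$ does not divide $n(a+1)$, so $N^+ \neq E^+$ and the contribution is $\kappa(E,N)$.
\end{proof}

\section{The coprime case}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\pi \in \LRP(m,n)$, and let $r_0 < \dots < r_{m-1}$ be the vertices at which its East steps end. Let $\pi_k$ be the path obtained by going once around the cycle from $r_k$, with each North step keeping its label. It ends with an East step and has the same labelled vertical runs as $\pi$, so $\pi_k \in \LRP(m,n)$. The \emph{rotation classes} $\{\pi_0, \dots, \pi_{m-1}\}$ partition $\LRP(m,n)$.

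Passing from $\pi$ to $\pi_k$ subtracts $r_k$ from every rank. The lowest vertex of $\pi$ is not the end of a North step, so it is $r_0$, and the lowest rank in $\pi_k$ is $r_0 - r_k$. Thus the $\pi_k$ are distinct, and $\pi_0$ is the only Dyck path among them.

Differences of ranks do not depend on $k$. Hence neither does the area, nor, by Lemma~\ref{lem:ranks}(1), the statistic $\tdinv$. The monomial is also unchanged. Lemma~\ref{lem:main} below then gives $\dinv(\pi_k) = \dinv(\pi_0) + k$. Summing over each class, we get
\[
    \sum_{\pi \in \LRP(m,n)} q^{\dinv(\pi)} t^{\area(\pi)} x^\pi
    = [m]_q \sum_{\pi \in \LRD(m,n)} q^{\dinv(\pi)} t^{\area(\pi)} x^\pi,
\]
which equals $[m]_q\,p_{m,n}$ by Theorem~\ref{thm:shuffle} and \eqref{eq:pe}.
\end{proof}

\begin{lemma}\label{lem:main}
The integer $\cdinv(\pi_k) + \bonus(\pi_k) - k$ does not depend on $k$.
\end{lemma}

\begin{proof}
All ranks are those of $\pi$. Let $r$ be any vertex of the cycle. Count the vertices $\leq r$ by the step entering them, and the vertices $< r$ by the step leaving them. The two totals differ by one, so
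\[
    \#\{E^- \leq r\} + \#\{N^+ \leq r\} = 1 + \#\{E^+ < r\} + \#\{N^- < r\}.
\]
This gives two expressions for the same function:
\begin{equation}\label{eq:phi}
    \Phi(r) \coloneqq \#\{E^- \leq r\} - \#\{N^- < r\} = 1 + \#\{E^+ < r\} - \#\{N^+ \leq r\}.
\end{equation}
Let $K(r)$ be the sum of $\kappa(E,N)$ over the pairs in which $E$ comes before $N$ when the cycle is read from $r$. We claim that $K - \Phi$ is constant.

It is enough to compare the two ends of a step $S$. We use the second expression in \eqref{eq:phi} at $S^+$ and the first at $S^-$. Steps in the same direction are ordered in the same way by their upper and by their lower ends. So the terms counting steps parallel to $S$ cancel, together with the constant $1$, and by \eqref{eq:kappa} what remains is
\[
    \Phi(S^+) - \Phi(S^-) =
    \begin{cases}
        \#\{E^+ < S^+\} - \#\{E^- \leq S^-\} = \sum_E \kappa(E,S) & \text{if $S$ is North,} \\[3pt]
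        \#\{N^- < S^-\} - \#\{N^+ \leq S^+\} = \sum_N \kappa(S,N) & \text{if $S$ is East.}
    \end{cases}
\]
Now compare the readings of the cycle from $S^-$ and from $S^+$, which differ only in the position of $S$. If $S$ is North, it comes first when we read from $S^-$ and last when we read from $S^+$. If $S$ is East, it comes last when we read from $S^-$ and first when we read from $S^+$. In both cases, the pairs counted by $K(S^+)$ are those counted by $K(S^-)$ together with all the pairs involving $S$. Hence $K(S^+) - K(S^-) = \Phi(S^+) - \Phi(S^-)$, and $K - \Phi$ is a constant $C$.

Finally, $\kappa$ depends only on differences of ranks, so $\cdinv(\pi_k) = K(r_k)$ by Lemma~\ref{lem:ranks}(2). Also, $\bonus(\pi_k) = \#\{N^- < r_k\}$. Therefore
\[
    \cdinv(\pi_k) + \bonus(\pi_k) = C + \Phi(r_k) + \#\{N^- < r_k\} = C + \#\{E^- \leq r_k\} = C + k + 1. \qedhere
\]
\end{proof}

\begin{figure}[ht]
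\centering
\begin{tikzpicture}[scale=0.7]
    \begin{scope}
        \draw[gray!60, thin] (0,0) grid (3,5) (0,0) -- (3,5);
        \draw[blue!60, line width=2pt] (0,0) -- (0,3) -- (1,3) -- (1,4) -- (2,4) -- (2,5) -- (3,5);
        \foreach \x/\y/\r in {0/0/0, 0/1/3, 0/2/6, 0/3/9, 1/3/4, 1/4/7, 2/4/2, 2/5/5, 3/5/0}
            \node[above left, inner sep=2pt, red] at (\x,\y) {\scriptsize $\r$};
        \foreach \x/\y/\w in {0/0/1, 0/1/2, 0/2/4, 1/3/3, 2/4/5}
            \draw (\x+0.5,\y+0.5) circle (0.33) node {\small $\w$};
        \node[below] at (1.5,-0.1) {$\dinv(\pi_0) = 1$};
    \end{scope}
    \begin{scope}[xshift=5.5cm]
        \draw[gray!60, thin] (0,0) grid (3,5) (0,0) -- (3,5);
        \draw[blue!60, line width=2pt] (0,0) -- (0,1) -- (1,1) -- (1,4) -- (2,4) -- (2,5) -- (3,5);
        \foreach \x/\y/\r in {0/0/2, 0/1/5, 1/1/0, 1/2/3, 1/3/6, 1/4/9, 2/4/4, 2/5/7, 3/5/2}
            \node[above left, inner sep=2pt, red] at (\x,\y) {\scriptsize $\r$};
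        \foreach \x/\y/\w in {0/0/5, 1/1/1, 1/2/2, 1/3/4, 2/4/3}
            \draw (\x+0.5,\y+0.5) circle (0.33) node {\small $\w$};
        \node[below] at (1.5,-0.1) {$\dinv(\pi_1) = 2$};
    \end{scope}
    \begin{scope}[xshift=11cm]
        \draw[gray!60, thin] (0,0) grid (3,5) (0,0) -- (3,5);
        \draw[blue!60, line width=2pt] (0,0) -- (0,1) -- (1,1) -- (1,2) -- (2,2) -- (2,5) -- (3,5);
        \foreach \x/\y/\r in {0/0/4, 0/1/7, 1/1/2, 1/2/5, 2/2/0, 2/3/3, 2/4/6, 2/5/9, 3/5/4}
            \node[above left, inner sep=2pt, red] at (\x,\y) {\scriptsize $\r$};
        \foreach \x/\y/\w in {0/0/3, 1/1/5, 2/2/1, 2/3/2, 2/4/4}
            \draw (\x+0.5,\y+0.5) circle (0.33) node {\small $\w$};
        \node[below] at (1.5,-0.1) {$\dinv(\pi_2) = 3$};
    \end{scope}
\end{tikzpicture}
\caption{A rotation class in $\LRP(3,5)$. Each vertex is marked, in red, with its rank in $\pi = \pi_0$.}
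\label{fig:class}
\end{figure}

\begin{example}
For the class in Figure~\ref{fig:class}, the values of $K$ and $\Phi$ around the cycle are as follows, so $C = -3$.
\[
    \begin{array}{c|rrrrrrrr}
        r       & 0  & 3  & 6  & 9  & 4  & 7  & 2  & 5  \\ \hline
        K(r)    & -2 & -3 & -4 & -5 & -3 & -5 & -2 & -4 \\
        \Phi(r) & 1  & 0  & -1 & -2 & 0  & -2 & 1  & -1
    \end{array}
\]
The paths $\pi_0, \pi_1, \pi_2$ start at the vertices $0, 2, 4$. Their dinv corrections are $-2, -2, -3$, and their bonus terms are $0, 1, 3$. All three have $\tdinv$ equal to $3$ and area $1$, so the class contributes $[3]_q \, qt \, x_1x_2x_3x_4x_5$.
\end{example}

\end{document}
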